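\documentclass[prd,preprint,tightenlines,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title{True muonium from the muon trident process: complete leading-order
cross-sections for far-forward LHC detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The production of true muonium in coherent muon-nucleus scattering is
calculated at high energy from all eight leading-order diagrams. The existing
prediction for FASER$\nu$ keeps two of them. Four of the others are exchange
diagrams, in which the beam muon itself becomes bound. We obtain the singlet
and triplet amplitudes for arbitrary transverse momentum transfer. For a heavy
nucleus we derive the energy spectra in closed form, and the total
cross-sections including their constant terms. Exchange doubles the triplet
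cross-section of order $Z^2\alpha^7$. For muons of 0.1--2~TeV on tungsten, the
yield of atoms carrying more than half of the beam energy is 4.0--4.8 times the
photon-fusion value, and twice the sum of the known mechanisms. The leading
finite-size and Coulomb corrections, and the consequences for FASER$\nu$ and
FASER$\nu$2, are also discussed.
\end{abstract}

\maketitle

\section{Introduction}

The muons that reach the far-forward LHC detectors give access to lepton pair
production in a nuclear field at TeV energies. Francener, Gon\c{c}alves and
Rabelo-Soares \cite{FGR} predicted the rates of this trident process in
tungsten, both for open pairs and for QED bound states. For true muonium, the
unobserved $\mu^+\mu^-$ atom, they found 0.38 events at FASER$\nu$ and 57 at
FASER$\nu$2. The open-pair predictions have since been refined, for muons in
Ref.~\cite{FGKR} and for taus in Ref.~\cite{Das}.

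The bound-state prediction is incomplete at leading order. It contains only
the singlet state made by photon fusion, and it treats the photon emitted by
the muon as real. The triplet state, which can decay to $e^+e^-$, is absent.
So are the diagrams in which the produced antiparticle binds to the beam muon.
These are of the same order, $Z^2\alpha^7$, as the diagrams retained.

The same gap exists for positronium made by electrons. Photon fusion and
bremsstrahlung were calculated in Refs.~\cite{ABN,HO}, and multiphoton exchange
with the nucleus was added in Ref.~\cite{Gev}. The accepted triplet
cross-section contains no identical-particle exchange, and a recent study of
$ep$ collisions explicitly omits it \cite{Deng}. For true muonium made by ions
or electrons \cite{Ginz,ACS,KM} the effect does not arise. The closest earlier
work that includes it is Ref.~\cite{laser}, where the real-photon reaction
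$\gamma e\to\mathrm{Ps}\,e$ was calculated from eight diagrams and applied to
laser-electron collisions. We know of no corresponding result for a nuclear
target.

Here we complete the leading-order calculation for such a target. The new
results are the amplitudes in the Coulomb field at arbitrary transverse
momentum transfer, Eq.~(\ref{amp}), the complete spectra,
Eqs.~(\ref{spec})--(\ref{IS}), and the total cross-sections,
Eqs.~(\ref{totT}) and (\ref{totS}). The open-pair rates of Ref.~\cite{FGR} are
not revised.

Section~\ref{sec:form} contains the derivation. In Section~\ref{sec:res} we
check it against the Pauli principle and earlier calculations, and then give
cross-sections, distributions and yields. Section~\ref{sec:sum} collects the
conclusions.

\section{Formalism}
\label{sec:form}

We consider the coherent reaction
\begin{equation}
\mu(p)+A\to\mu(p')+(\mu^+\mu^-)(2k)+A
\end{equation}
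on a static nucleus of charge $Z$, form factor $F$ and rms radius $R$. The
nucleus supplies the momentum $q$, and each constituent of the atom has
momentum $k$. The beam energy $E$ is much larger than the muon mass $m$, and
the atom takes a fraction $x$ of it. We set $m=1$ in intermediate formulas and
define
\begin{equation}
\sigma_0=Z^2\alpha^7/m^2\qquad(0.2105~\mathrm{pb}\ \text{for tungsten}).
\end{equation}
All results refer to the $1S$ level, for which $|\psi(0)|^2=\alpha^3/8\pi$.
Summing over the $nS$ levels multiplies them by $\zeta(3)$. There are two
Bethe-Heitler (BH, or photon-fusion) diagrams, two bremsstrahlung diagrams, and
four diagrams obtained by exchanging the identical final muons.

We use light-cone components $l^\pm=l^0\pm l^3$ and two-component spinors
\cite{BKS}. At high energy $q^+=0$, and the Coulomb vertex $\gamma^0$ reduces
to $\Gamma=\gamma^+/2$. By a light-cone boost we set $k^+=1$ and
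$\mathbf k=0$, where boldface denotes transverse vectors. Let
\begin{equation}
a=p^+=\frac2x,\quad b=p'^+=a-2,\quad c=a-1,\quad z=c^2,\quad
j=ab=z-1,\quad g=z+1 .
\end{equation}
The muon transverse momenta are $\bp$ and $\bp'=\bp+\bq$. In the laboratory
the atom has transverse momentum $-x\bp$. With
\begin{equation}
d=z+\bp^2,\qquad w=\frac da,\qquad w'=\frac{z+\bp'^2}{b},\qquad
\Delta=\bq^2+w'-w,
\end{equation}
the propagator denominators are
\begin{gather}
(p+q)^2-1=2w',\qquad (p'-q)^2-1=-2w,\qquad (k-q)^2-1=-\Delta,\nonumber\\
(2k)^2=4,\qquad (p'+k)^2=w',\qquad (p-k)^2=-w,\nonumber\\
t=(p-p')^2=4+\bq^2-2\Delta=-\big[4+(a\bp'-b\bp)^2\big]/j .
\label{den}
\end{gather}

Write $\hat l=\sigma_1l_1+\sigma_2l_2$ and choose the representation
\begin{equation}
\slashed l=\begin{pmatrix}-i\hat l&l^+\\ l^-&i\hat l\end{pmatrix},\quad
\Gamma=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
U(l^+,\mathbf l)=\begin{pmatrix}l^+\\1+i\hat l\end{pmatrix},\quad
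\bar U(l^+,\mathbf l)=(1-i\hat l,\ l^+).
\end{equation}
A Dirac spinor is $U/\sqrt{l^+}$ times a unit two-spinor. For any $l$, on
shell or not,
\begin{equation}
(\slashed l+1)\Gamma\,U(l^+,\bp)=l^+U(l^+,\mathbf l),\qquad
\bar U(l^+,\bp)\,\Gamma(\slashed l+1)=l^+\bar U(l^+,\mathbf l).
\label{shift}
\end{equation}
The projection onto the atom replaces $v(k)\bar u(k)$ by
$\psi(0)\Pi/\sqrt2$. Here $\Pi=\gamma_5(\slashed k+1)$ for the singlet and
$\Pi=\slashed e(\slashed k+1)$ for a triplet of polarization $e$. Up to a phase,
\begin{equation}
\Pi=\begin{pmatrix}1\\-1\end{pmatrix}\Sigma\,(1,\ 1),
\end{equation}
with $\Sigma=1$ for the longitudinal triplet, $\Sigma=\hat e$ for the
transverse triplets and $\Sigma=\sigma_3$ for the singlet. If the field acts on
a constituent, $\Pi$ is replaced by one of
\begin{align}
\Pi_1&=\Pi\,\Gamma(\slashed k-\slashed q+1)
=\begin{pmatrix}1\\-1\end{pmatrix}\Sigma\,(1+i\hat q,\ 1),\nonumber\\
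\Pi_2&=-(\slashed q-\slashed k+1)\Gamma\,\Pi
=\begin{pmatrix}1\\-1-i\hat q\end{pmatrix}\Sigma\,(1,\ 1).
\end{align}

Define $[G]=\bar U(b,\bp')\,G\,U(a,\bp)$,
$\langle G\rangle=\bar U(b,\bp)\,G\,U(a,\bp)$ and
$\tilde G=\gamma_\mu G\gamma^\mu$. A prime on $\langle G\rangle$, or on $K$ and
$V$ below, means $\bp\to\bp'$. By Eqs.~(\ref{den}) and (\ref{shift}), the eight
diagrams add up to the $2\times2$ matrix
\begin{align}
A={}&\Big(\frac{a\langle\gamma^\mu\rangle'}{2w'}
-\frac{b\langle\gamma^\mu\rangle}{2w}\Big)\frac{\Tr(\Pi\gamma_\mu)}4
-\frac{[\gamma^\mu]\,\Tr\big((\Pi_1-\Pi_2)\gamma_\mu\big)}{t\Delta}\nonumber\\
&-\Big\{\frac{a\langle\tilde\Pi\rangle'}{2w'^2}
+\frac{b\langle\tilde\Pi\rangle}{2w^2}
-\frac{[\tilde\Pi_1]}{w'\Delta}-\frac{[\tilde\Pi_2]}{w\Delta}\Big\}.
\label{eight}
\end{align}
The first term is bremsstrahlung and gives only triplets. The second is the BH
term and gives only the singlet. The braces contain the exchange diagrams,
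preceded by the Fermi sign.

In block form,
\begin{equation}
\tilde G=\begin{pmatrix}2G_{22}+G_{11}^\sharp&-G_{12}^\sharp\\
-G_{21}^\sharp&2G_{11}+G_{22}^\sharp\end{pmatrix},\qquad
X^\sharp=\sigma_1X\sigma_1+\sigma_2X\sigma_2 .
\end{equation}
Put $K=1+i\hat p$, $V=2\hat e-ia\hat p\hat e-ib\hat e\hat p$ and
$Y=(a\hat p'-b\hat p)\hat q\hat e$. Matrix multiplication gives
\begin{equation}
\begin{array}{c|c|c|c}
&\Sigma=1&\Sigma=\hat e&\Sigma=\sigma_3\\ \hline
\frac12\langle\tilde\Pi\rangle&2j-d&-V&-\sigma_3(d+2K)\\
\frac12[\tilde\Pi_1]&z-2+b\bp^2+c(i\hat q-\hat p'\hat p)&
-V'+iac\,\hat q\hat e+Y&
\sigma_3(b\bp^2-z-2K'-c\hat p'\hat p-ic\hat q)\\
\frac12[\tilde\Pi_2]&z-2-a\bp'^2-c(i\hat q-\hat p'\hat p)&
-V+ibc\,\hat e\hat q-Y&
\sigma_3(-a\bp'^2-z-2K+c\hat p'\hat p-ic\hat q)
\end{array}
\end{equation}
For triplets $\frac14\gamma^\mu\Tr(\Pi\gamma_\mu)=-\frac12\tilde\Pi$, so the
first row also gives the bremsstrahlung term. For the singlet,
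$\gamma^\mu\Tr((\Pi_1-\Pi_2)\gamma_\mu)
=4i\,\mathrm{diag}(\sigma_3\hat q,-\sigma_3\hat q)$.
We eliminate the scalar product with $2\,\bp\cdot\bp'=c(w+w')-\Delta-2z$ and
introduce
\begin{equation}
\eta=\frac a{w'}-\frac bw,\quad
\phi=\frac1w\Big(\frac2\Delta-\frac bw\Big),\quad
\phi'=\frac1{w'}\Big(\frac2\Delta-\frac a{w'}\Big),\quad
\xi_\pm=\frac1\Delta\Big(\frac1w\pm\frac1{w'}\Big).
\end{equation}
The longitudinal, transverse and singlet amplitudes become
\begin{align}
A_0={}&(z-2)(\bq^2\xi_+-\eta)+2j(\phi+\phi')
-2ic\,\xi_-(\hat q-\sigma_3\,\bq\times\bp),\nonumber\\
A_e={}&\Big(\frac a{2w'}-\phi'\Big)V'-\Big(\frac b{2w}+\phi\Big)V
+\frac{2ic}\Delta\Big(\frac{a\,\hat q\hat e}{w'}+\frac{b\,\hat e\hat q}w\Big)
-2\xi_-Y,\nonumber\\
\sigma_3A_S={}&-\frac{4i}{t\Delta}(aK'\hat q-b\hat qK)+\eta+(z-2)\bq^2\xi_+
-2(\phi K+\phi'K')\nonumber\\
&-2ic\,(\xi_+\hat q-\xi_-\sigma_3\,\bq\times\bp).
\label{amp}
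\end{align}
Each vanishes at $\bq=0$, as gauge invariance requires.

The laboratory amplitude is
$\mathcal M=Z(4\pi\alpha)^2(F/Q^2)(2E/a)\,\psi(0)A/\sqrt{2j}$, where
$Q^2=\bq^2+q_L^2$ and $q_L=(w'+\bq^2/2)/E$. Flux and phase space give
$d\sigma=|\mathcal M|^2x\,dx\,d^2p\,d^2q/[256\pi^5E^2(1-x)]$. Hence
\begin{equation}
d\sigma=\sigma_0\,\frac{x\,dx}{4j^2}\,\frac{d^2p}\pi\,\frac{d^2q}\pi\,
\frac{F^2(Q)}{Q^4}\;\frac12\Tr(A^\dagger A).
\label{born}
\end{equation}
Equations (\ref{amp}) and (\ref{born}) are the complete high-energy Born result
for any form factor.

For a heavy nucleus the form factor restricts $\bq^2$ to values well below
$m^2$, and we can expand in $\bq$. After the shift $\bp\to\bp-a\bq/2$, $t$ is
independent of $\bq$, and the other denominators vary on a scale
$|\bq|\gtrsim2-x\ge1$. Odd orders vanish on integration over the azimuths, so
the relative correction to the leading term is $O(\bq^2)$.

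Take $\bq=(|\bq|,0)$ and put $\rho=\bp^2$, $r=1+\rho=d-j$ and $h=1/d-2g/d^2$.
To leading order,
\begin{equation}
\Delta=\frac{2d}j,\quad t=-\frac{4r}j,\quad
\eta=-\frac{2jp_1|\bq|}{d^2},\quad \phi+\phi'=\frac{g\eta}d,\quad
\xi_-=\frac j{d^2},\quad \xi_+=\frac{cj}{d^2}.
\end{equation}
Then $A=-(2j|\bq|/d)\,B$, where, with $e$ along the axes 1 and 2,
\begin{align}
B_0&=p_1\Big(\frac1d-jh\Big)+\frac{ic}d(\sigma_1-p_2\sigma_3),\nonumber\\
B_1&=ic\Big(\frac12-\frac jd-p_1^2h\Big)+p_1\Big(h+\frac2d\Big)\sigma_1
+\frac{2p_2}d\sigma_2-p_1p_2h\,\sigma_3,\nonumber\\
B_2&=-ic\,p_1p_2h-\frac{2p_2}d\sigma_1+p_1\Big(h+\frac2d\Big)\sigma_2
+\Big(p_1^2h-\frac12\Big)\sigma_3,\\
\sigma_3B_S&=p_1\Big(\frac j{2r}+h\Big)
+i\Big(\frac zd-\frac j{2r}\Big)\sigma_1-\frac{2igp_1}{d^2}\hat p
-icp_2\Big(\frac j{2r}+\frac1d\Big)\sigma_3 .\nonumber
\end{align}
Let $W$ be $\frac12\Tr(B^\dagger B)$ averaged over the azimuth of $\bp$. The sum
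over the three triplet states is
\begin{equation}
W_T=\frac g4-\frac{zj}d+\frac{z(1+j^2)}{d^2}
+\rho\Big(\frac{14-5z}{d^2}+\frac{14gj}{d^3}-\frac{6g^2j}{d^4}\Big).
\end{equation}
Bremsstrahlung alone would give $W_{\rm br}=g/4-3j\rho/2d^2$. For the singlet,
$W_S=W_{\rm BH}+W_{\rm int}+W_{\rm ex}$, with
\begin{equation}
W_{\rm BH}=\frac{j^2(2+g\rho)}{8r^2},\qquad
W_{\rm int}=\frac{j(g\rho-2z)}{2rd},\qquad
W_{\rm ex}=\frac{2z^2+g\rho}{2d^2}-\frac{2g^2j\rho}{d^4}.
\end{equation}
These limits describe the real-photon subprocess of Ref.~\cite{laser}, and we do
not claim them as new. Equation (\ref{born}) reduces to
\begin{equation}
\frac{d\sigma}{dx\,d\rho}=\sigma_0\frac{xW}{d^2}\,\Phi\Big(\frac d{bE}\Big),
\qquad
\Phi(q_L)=\int_{q_L^2}^\infty\frac{dQ^2}{Q^2}\Big(1-\frac{q_L^2}{Q^2}\Big)F^2(Q).
\label{double}
\end{equation}

The nucleus enters through the constants $\Lambda$, $\kappa_2$ and $\kappa_3$
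defined by
\begin{equation}
\lambda\int_0^\infty dQ\,Q^{\lambda-1}F^2(Q)=\Lambda^\lambda
\exp\Big(\frac{\kappa_2\lambda^2}2+\frac{\kappa_3\lambda^3}6+\dots\Big),
\qquad L\equiv\ln\frac{E\Lambda}{m^2}-\frac32 .
\label{moments}
\end{equation}
At fixed $x$ and large $E$ we have $\Phi=\ln(\Lambda^2/q_L^2)-1$. With
$s=x/(2-x)$, $v=s^2$ and $\delta=1-v$, the spectrum is
\begin{equation}
\frac{d\sigma}{dx}=2\sigma_0x\Big\{\big(L+1+\ln[s(1-s)]\big)I_1-I_2\Big\},
\qquad I_k=\int_0^\infty d\rho\,\frac W{d^2}\ln^{k-1}\frac dz .
\label{spec}
\end{equation}
The integrals follow from
$\int_0^\infty d\rho\,d^{-n-1}\ln^{k-1}(d/z)=v^n/n^k$ for $k=1,2$, together with
$1/r=\sum_{n\ge0}j^n/d^{n+1}$. For the triplet,
\begin{align}
I_1^T&=\frac{5+7v+162v^2-52v^3+18v^4}{60},&
I_1^{\rm br}&=\frac{1+v^2}4,\nonumber\\
I_2^T&=\frac{200+232v+3657v^2-982v^3+243v^4}{1800},&
I_2^{\rm br}&=\frac{6+v+5v^2}{24}.
\label{IT}
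\end{align}
The singlet is the sum of
\begin{align}
I_k^{\rm BH}&=\frac18\Big[\Big(3+\frac1v\Big)\Li_k(\delta)-\Li_{k-1}(\delta)
-\Big(2+\frac1v\Big)\delta\Big],\nonumber\\
I_k^{\rm int}&=\frac{1-v^2}{2^{k+1}}-\frac{v(3+v)}{2\delta^2}
\Big[\Li_k(\delta)-\delta-\frac{\delta^2}{2^k}\Big],\nonumber\\
I_1^{\rm ex}&=\frac{19v-v^2+6v^3+6v^4}{60},\qquad
I_2^{\rm ex}=\frac{244v+44v^2+81v^3+81v^4}{1800}.
\label{IS}
\end{align}

Every term except the BH one can be integrated over $0<x<1$. It contributes
$2\sigma_0[C(L+1)-D]$ to the total cross-section, where
\begin{equation}
C=\int_0^1\frac{4s\,ds}{(1+s)^3}I_1,\qquad
D=\int_0^1\frac{4s\,ds}{(1+s)^3}\big(I_2-I_1\ln[s(1-s)]\big).
\label{CD}
\end{equation}
For polynomial $I_k$ one divides by $(1+s)^3$. The integrals of $-\ln[s(1-s)]$
against $s^{n-1}$ and against $(1+s)^{-1,-2,-3}$ are, respectively,
\begin{equation}
\frac1{n^2}+\frac1n\sum_{i=1}^n\frac1i,\qquad
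\frac{\pi^2}6-\frac{\ln^22}2,\qquad \frac{3\ln2}2,\qquad \frac{3+5\ln2}8 .
\end{equation}
The resulting constants are listed in Table~\ref{tab:CD}.

The BH term extends down to values of $x$ at which $q_L\sim\Lambda$, so it
requires the full function $\Phi$. A Mellin transform of Eq.~(\ref{double})
gives, for small $\mathrm{Re}\,\lambda>0$,
\begin{equation}
\frac{\sigma_{\rm BH}}{\sigma_0}=\int\frac{d\lambda}{2\pi i}\,
\frac{4E^\lambda M(\lambda)}{\lambda(\lambda+2)}\int_0^\infty dQ\,Q^{\lambda-1}F^2,
\qquad
M(\lambda)=\int dx\,d\rho\,\frac{xW_{\rm BH}}{d^2}\Big(\frac bd\Big)^\lambda .
\end{equation}
In the variable $\tau=4r/j\ge x^2/(1-x)$,
\begin{equation}
M=\int\frac{4\,dx\,d\tau}{(\tau+4)^2}\Big(\frac{2x}{\tau+4}\Big)^\lambda
\Big[\frac{2-2x+x^2}{x\tau}-\frac{2x}{\tau^2}\Big].
\end{equation}
We put $\tau=4y^2/(1-y^2)$ and integrate over $0<x<2y/(1+y)$:
\begin{align}
M&=\frac2{2+\lambda}\int_0^1dy\,[y(1-y)]^\lambda
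\Big[\frac{1-y^2}{\lambda y}-\frac{1-y}{1+\lambda}+\frac{y(1-y)}{1+y}\Big]
\nonumber\\
&=\frac{\Gamma^2(1+\lambda)}{\lambda^2(1+\lambda)\Gamma(1+2\lambda)}
+\frac2{2+\lambda}\int_0^1dy\,\frac{[y(1-y)]^{1+\lambda}}{1+y}.
\label{mellin}
\end{align}
The high-energy limit is the residue at $\lambda=0$. The next pole, at
$\lambda=-1$, gives terms of order $m^2/E\Lambda$ up to logarithms. The second
term of Eq.~(\ref{mellin}) is regular, of the form $C-\lambda D+\dots$, and
contributes $2\sigma_0[C(L+1)-D]$ like the terms above. The first contributes
$2\sigma_0$ times the coefficient of $\lambda^3$ in
\begin{equation}
\exp\Big[L\lambda+\Big(\frac58-\frac{\pi^2}6+\frac{\kappa_2}2\Big)\lambda^2
+\Big(2\zeta(3)-\frac38+\frac{\kappa_3}6\Big)\lambda^3\Big].
\label{expo}
\end{equation}

\begin{table}[t]
\begin{tabular}{|l|c|c|}
\hline
Contribution&$C$&$D$\\ \hline
Triplet, complete&$\frac{58399}{1050}-\frac{399}5\ln2=0.30495$&0.9681\\
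Triplet, bremsstrahlung only&$\frac{85}{12}-10\ln2=0.15186$&0.4520\\ \hline
Singlet, exchange squared&$\frac{113683}{6300}-\frac{389}{15}\ln2=0.06930$&0.1889\\
Singlet, interference&$\frac{13}{12}+\frac{\pi^2}8-\frac{10}3\ln2=0.00654$&0.04\\
Singlet, regular part of BH&$\frac32-2\ln2=0.11371$&0.2474\\ \hline
\end{tabular}
\caption{Constants from Eqs.~(\ref{CD}) and (\ref{mellin}). The value of $D$ for
the interference is obtained with Simpson's rule in steps of 0.1 in $x$. The
other entries are evaluated analytically.}
\label{tab:CD}
\end{table}

\section{Results}
\label{sec:res}

We begin with three checks. The first tests all eight diagrams at arbitrary
$\bq$. At $x=2/3$ and $\bp'=0$ the two identical muons have equal momenta, so
their spin state must be antisymmetric. This requires
$A=(\Tr\,\Sigma-\Sigma)A_0$. At this point $w'=4$, $\Delta=2w$, $t=-w$,
$\phi=0$, $\phi'=-\eta/4$ and $\bq^2=4w\eta$. The three expressions in
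Eq.~(\ref{amp}) then give
\begin{equation}
A_0=-\hat eA_e=-\sigma_3A_S=\eta\Big(\frac4w-\frac52\Big)
-\frac{2i}w\Big(\frac1w-\frac14\Big)\hat q ,
\end{equation}
as required. The relation fails if the exchange diagrams are dropped or their
sign is reversed.

Second, the BH term gives
\begin{equation}
2x^2I_1^{\rm BH}=2(1-x+x^2)\ln\frac{2-x}x-\frac{4(1-x)(2-2x+x^2)}{(2-x)^2},
\end{equation}
which is the function $f_1$ in Eq.~(3.12) of Ref.~\cite{Gev}. Third,
bremsstrahlung alone has the logarithmic coefficient $2C=0.3037$. This matches
the Holvik-Olsen value 0.303 \cite{HO}, quoted in Eq.~(3.20) of
Ref.~\cite{Gev}.

The total cross-sections follow from Table~\ref{tab:CD} and Eq.~(\ref{expo}):
\begin{align}
\frac{\sigma_T}{\sigma_0}={}&\Big(\frac{58399}{525}-\frac{798}5\ln2\Big)(L+1)-1.936
=0.610\,L-1.326,\label{totT}\\
\frac{\sigma_S}{\sigma_0}={}&\frac{L^3}3+\Big(\frac54-\frac{\pi^2}3+\kappa_2\Big)L
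+4\zeta(3)-\frac34+\frac{\kappa_3}3+0.379\,L-0.58 .\label{totS}
\end{align}
They hold at order $Z^2\alpha^7$ and at leading power in $1/(mR)^2$ and
$m^2/E\Lambda$. Without exchange, Eq.~(\ref{totT}) would read
$0.304\,L-0.600$. Exchange therefore multiplies the coefficient of the logarithm
by 2.008. This coefficient does not depend on the form factor, so the value
0.303 for orthopositronium production by electrons should also be replaced by
0.610.

For tungsten we take $F^2=\exp(-Q^2R^2/3)$ with $R=5.37$~fm \cite{AM}.
Equation (\ref{moments}) gives $\Lambda=\sqrt3\,e^{-\gamma_E/2}/R=47.7$~MeV,
$\kappa_2=\pi^2/24$ and $\kappa_3=-\zeta(3)/4$, so that
\begin{equation}
\sigma_S/\sigma_0=L^3/3-1.25\,L+3.38,\qquad L=6.86+\ln(E/\mathrm{TeV}).
\end{equation}
A uniform sphere with the same rms radius lowers $L$ by 0.04. Atomic screening
acts at momenta of about 0.02~MeV. We neglect it, since $q_L\ge4m^2/E$ exceeds
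this value up to 2~TeV. The numbers below are evaluations of our formulas, and
no simulation is involved.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$x$&0.1&0.3&0.5&0.7&0.9\\ \hline
Singlet, BH only&167&24.4&6.41&1.76&0.191\\
Singlet, complete&167&24.9&6.84&2.19&2.21\\
Triplet, bremsstrahlung only&0.193&0.740&1.35&2.06&3.21\\
Triplet, complete&0.059&0.248&0.667&2.51&10.8\\ \hline
\end{tabular}
\caption{The spectrum $\sigma_0^{-1}d\sigma/dx$ of Eq.~(\ref{spec}) for 1~TeV
muons on tungsten.}
\label{tab:spec}
\end{table}

Table~\ref{tab:spec} shows the energy distributions. Photon fusion dominates at
small $x$ and hence in the total. For hard atoms it is a minor contribution,
because $I_1^{\rm BH}$ vanishes as $x\to1$, while $I_1^{\rm ex}\to1/2$ and
$I_1^T\to7/3$. Exchange multiplies the triplet function $I_1$ by $1/3$ at
$x\to0$ and by $14/3$ at $x\to1$. At $x=0.9$ the complete rate is 68 times the
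photon-fusion rate.

\begin{table}[t]
\begin{tabular}{|l|c|c|c|c|}
\hline
$E$ (TeV)&0.1&0.3&1&2\\ \hline
$\sigma_S$ (pb)&6.2&11.9&21.6&29.0\\
$\sigma_T$ (pb)&0.31&0.45&0.60&0.69\\
$\sigma_T$ without exchange (pb)&0.16&0.24&0.31&0.36\\ \hline
$x>1/2$, BH only (pb)&0.117&0.152&0.190&0.212\\
$x>1/2$, BH and bremsstrahlung (pb)&0.25&0.34&0.44&0.49\\
$x>1/2$, complete (pb)&0.47&0.67&0.88&1.01\\ \hline
$1S$ atoms in 2.6~pb$^{-1}$, all $x$&17&32&58&77\\
$1S$ atoms in 2.6~pb$^{-1}$, $x>1/2$&1.2&1.7&2.3&2.6\\ \hline
\end{tabular}
\caption{Leading-order cross-sections on tungsten, and yields for monoenergetic
muons, without the corrections in Eq.~(\ref{corr}). The entries for $x>1/2$ use
a six-point quadrature of Eq.~(\ref{spec}).}
\label{tab:tot}
\end{table}

Integrated values are given in Table~\ref{tab:tot}. For $x>1/2$ the complete
cross-section is 4.0--4.8 times the photon-fusion one, and about twice the sum
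of photon fusion and bremsstrahlung. About two thirds of these atoms are
triplets. Each ratio is a quotient of linear functions of $L$ and is therefore
monotonic in $E$. The same enhancements thus apply to any muon flux between
0.1 and 2~TeV.

We next consider corrections of order $1/(mR)^2$. They are controlled by
\begin{equation}
\epsilon_1=\int\frac{dQ^2}{m^2}F^2=\frac3{m^2R^2}=0.36,\qquad
\epsilon_2=\frac{\int d^2y\;\mathbf u^4}{4\pi(Z\alpha m)^2}
=8(5\ln2-3\ln3)(Z\alpha)^2\epsilon_1=0.14 ,
\end{equation}
where $|\mathbf u|=2Z\alpha(1-e^{-3\mathbf y^2/2R^2})/|\mathbf y|$ is the
momentum given to a muon passing at impact parameter $\mathbf y$. For hard atoms
$\Phi\approx10$ at 1~TeV, so the nominal size of the corrections is a few per
cent. We have not calculated their coefficients there.

In the totals the corrections are enhanced by small $x$, where the photon
emitted by the beam is almost real and
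$d\sigma/dx\simeq\sigma_0\Phi\ln(1/x)/x$. The factor
$\Delta^{-2}\propto(1+\bq^2/4)^{-2}$ in the BH term changes $\Phi$ by
$-\epsilon_1/2$. There is also the multiphoton mechanism of
Refs.~\cite{Gev,Ginz,ACS}. At equal energy sharing and relative momentum
$\mathbf l$, the wave function of a photon of polarization $\bm\varepsilon$ is
proportional to $\bm\varepsilon\times\mathbf l/(1+\mathbf l^2)$ in the singlet
and to $1/(1+\mathbf l^2)$ in the triplet \cite{BKS}. In a slowly varying field
the amplitude is the value at $\mathbf l=\mathbf u$ minus the value at
$\mathbf l=0$. The probabilities are thus proportional to
$\frac12\mathbf u^2/(1+\mathbf u^2)^2$ and $\mathbf u^4/(1+\mathbf u^2)^2$.

The Born term corresponds to $\Phi=\int d^2y\,\mathbf u^2/4\pi(Z\alpha)^2$, so
multiphoton exchange moves an amount $2\epsilon_2$ of $\Phi$ from the singlet to
the triplet. Integration down to $x\sim e^{-L}$ gives
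\begin{equation}
\delta\sigma_S=-\sigma_0\Big(\frac{\epsilon_1}4+\epsilon_2\Big)\big[L^2+O(L)\big],
\qquad
\delta\sigma_T=\sigma_0\,\epsilon_2\big[L^2+O(L)\big].
\label{corr}
\end{equation}
At 1~TeV these terms lower the singlet total by about 10\% and add of order 1~pb
of soft triplets. On tungsten the latter exceed Eq.~(\ref{totT}). The doubling
found above therefore refers to the $Z^2$ term, which governs the hard triplets.

We now turn to the yields. Reference~\cite{FGKR} assumes $3\times10^9$ muons
crossing 80~cm of tungsten at FASER$\nu$, which corresponds to 0.015~pb$^{-1}$.
This gives less than one atom. Scaling by the ratio of the open dimuon counts
for FASER$\nu$2 \cite{FGR} and for this exposure \cite{FGKR},
$3.87\times10^7/2.27\times10^5$, gives the 2.6~pb$^{-1}$ used in
Table~\ref{tab:tot}. We have not folded the cross-sections with the simulated
muon spectrum. These yields are therefore benchmarks, and are not directly
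comparable with the 57 events of Ref.~\cite{FGR}.

A rough estimate indicates that such yields would be hard to detect. With a
dissociation cross-section of about $13Z^2$~b \cite{LHCb}, the mean free path in
tungsten is 2~$\mu$m. Only 0.2\% of the atoms leave a 1.1~mm plate, and the rest
appear as close muon pairs. Free pairs of small relative momentum come from the
same amplitude as the atoms \cite{Nem}. Neglecting their Coulomb enhancement,
the number with relative momentum below $k_0\ll m$ is given by
\begin{equation}
\frac{N_{\rm free}}{N_{1S}}=\frac{4\pi k_0^3/3}{(2\pi)^3|\psi(0)|^2}
=\frac4{3\pi}\Big(\frac{k_0}{m\alpha}\Big)^3 .
\end{equation}
Multiple scattering in half a plate implies $k_0\gtrsim5$~MeV, for which the
ratio exceeds 100. A sample of 60 atoms would then be smaller than one standard
deviation of this continuum.

\section{Summary}
\label{sec:sum}

We have calculated true muonium production in high-energy muon-nucleus
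scattering from the complete set of leading-order diagrams. The amplitudes hold
for arbitrary transverse momentum transfer and satisfy the Pauli constraint
identically. Their direct parts reproduce the known logarithmic coefficients for
photon fusion and bremsstrahlung. For heavy nuclei we obtained closed-form
spectra, and total cross-sections through the constant term.

The exchange diagrams double the triplet cross-section of order $Z^2\alpha^7$,
and likewise the accepted logarithmic coefficient for orthopositronium
production by electrons. Atoms with more than half of the beam energy are four
to five times more numerous than photon fusion alone predicts, and most of them
are triplets. The total yield is still dominated by soft singlets and amounts to
tens of atoms at FASER$\nu$2. The convolution with the LHC muon spectrum and the
$1/(mR)^2$ corrections for hard atoms remain to be calculated.

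\end{document}
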